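\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{appendix}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Omegabar}{\bar{\Omega}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\pbar}{\bar{p}}
\newcommand{\qbar}{\bar{q}}
\newcommand{\Dbar}{\bar{D}}
\newcommand{\cyl}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Leb}[1]{\lvert #1\rvert_{\mathcal{L}}}
\DeclareMathOperator{\affdim}{affdim}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
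\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ept}{end}
\DeclareMathOperator*{\osc}{osc}

\title{On the exact degeneracy of optimal transport maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every smooth cost satisfying the Ma--Trudinger--Wang condition, we characterize the convex sets that occur as subdifferentials of transport potentials when the source density is in $L^r$ and the target density is bounded below. On biquotients of compact Lie groups we compute the largest possible dimension of a subdifferential, for bounded source densities, from the planes of zero curvature. In particular, all of these optimal maps are continuous if and only if the second intermediate Ricci curvature is positive.
\end{abstract}

\section{Introduction}\label{sec:intro}

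This paper determines the sets over which an optimal transport map can spread a single point. Let $\mu$ and $\nu$ be probability measures on domains $\Omega$ and $\Omegabar$ of dimension $n\geq2$, and let $c$ be a cost function on $\Omega\times\Omegabar$. An optimal map $T$ pushes $\mu$ forward to $\nu$ with the least possible value of
\[
\int_\Omega c(x,T(x))\,d\mu(x).
\]
For absolutely continuous $\mu$ and the costs considered here, $T$ exists, is unique, and is recovered from the differential of a semiconvex potential $u$, the \emph{Brenier solution} \cite{Bre91,McC01,MTW05}. For example, when $c(x,\xbar)=-x\cdot\xbar$ the potential is convex and $T=\nabla u$. The way in which $T$ splits a point $x_0$ is recorded by the subdifferential $\partial u(x_0)$, a compact convex set.

If both densities are bounded above and below, continuity of $T$ is governed by the condition \eqref{MTW} of Ma, Trudinger and Wang \cite{MTW05,TW09}. This condition is necessary \cite{Loe09}, and it is sufficient on suitably convex domains \cite{FKM13a,GK15}. For the squared distance on closed manifolds, see \cite{KM12,FKM13b} and the recent preprint \cite{OAI26}, which treats all manifolds satisfying \eqref{MTW}.

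We keep only half of these bounds: the source density is controlled from above and the target density from below. Then \eqref{MTW} no longer decides the matter. Under its strict form, $T$ is still continuous, by theorems of Loeper \cite{Loe09} and Liu \cite{Liu09}. Continuity also holds in dimension two when the source density is bounded \cite{FL09}. For the Euclidean cost, on the other hand, Caffarelli \cite{Caf93} showed that a bounded source density permits subdifferentials of every dimension less than $n/2$, and of no other. Kim and Kitagawa \cite{KK14} proved that the bound
\begin{equation}\label{eq:KK}
\affdim\partial u(x_0)<\frac n2
\end{equation}
holds for all costs satisfying \eqref{MTW}. These results leave open which degeneracies actually occur for a given cost, or on a given manifold. (The size of the set of singular points is a separate question, for which see \cite{Moo15,CLLLW26}.)

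The answer is expressed through the following invariant. Write $\exp^c_{x_0}(\pbar)$ for the point $\xbar$ with $-Dc(x_0,\xbar)=\pbar$.

\begin{defin}\label{def:type}
Let $x_0\in\Omega$, and let $K\subset-Dc(x_0,\Omegabar)$ be compact and convex, with $k:=\affdim K\geq1$. Put
\[
F_K(x):=\osc_{\xbar\in\exp^c_{x_0}(K)}\big[c(x,\xbar)-c(x_0,\xbar)\big].
\]
For $1\leq j\leq n$, let $m_j\in[1,\infty]$ be the supremum of the numbers $m$ such that $F_K=O(\dist(\cdot,x_0)^m)$ on some smooth submanifold of codimension $j-1$ through $x_0$. We call $(m_1,\dots,m_n)$ the \emph{type} of $K$, and set
\[
\sigma(K):=\sum_{j=1}^n\frac1{m_j}.
\]
\end{defin}

We will see that $m_1=\dots=m_k=1$, that the remaining entries are even or infinite, and that they can be read off from the Taylor coefficients of $c$. Every nondecreasing sequence of this form is a type for some cost satisfying \eqref{MTW}. Our main result follows; the standard hypotheses in it are recalled in Section~\ref{sec:setup}.

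\begin{thm}\label{thm:main}
Let $c$ satisfy \eqref{A0}--\eqref{A2} and \eqref{MTW} on mutually $c$-convex domains $\Omega$ and $\Omegabar$. Let $x_0$ and $K$ be as in Definition~\ref{def:type}, and let $1\leq r\leq\infty$. Call a Brenier solution from $\mu$ to $\nu$ \emph{admissible} if $\mu$ has a density in $L^r$, and $\nu$ dominates a positive multiple of the volume on some open set meeting $\exp^c_{x_0}(K)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $K\subset\partial u(x_0)$ for some admissible $u$.
\item $K=\partial u(x_0)$ for some admissible $u$.
\item Either $\sigma(K)<\dfrac{n}{2-1/r}$, or else $r=\infty$, $\sigma(K)=\dfrac n2$ and $m_n<\infty$.
\end{enumerate}
\end{thm}

For the Euclidean cost the type is $(1,\dots,1,\infty,\dots,\infty)$, and the case $r=\infty$ is Caffarelli's theorem together with its sharpness. For a general cost we have $\sigma(K)\geq k$, with equality only for the Euclidean type, and \eqref{eq:KK} follows. Under the strict form of \eqref{MTW} the type is $(1,\dots,1,2,\dots,2)$. Degeneracy is then excluded exactly when $r\geq(n+1)/2$, which is the exponent found in \cite{Liu09}. Unlike \cite{KK14}, we need a $C^\infty$ cost, but no strong convexity of the source. We do not address moduli of continuity.

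Part of the type is visible in the Ma--Trudinger--Wang tensor $\mathfrak S$. Consider the vectors $V\in T_{x_0}\Omega$ such that
\[
\langle\eta,V\rangle=0\quad\text{and}\quad\mathfrak S_{(x_0,\xbar)}(V,\eta)=0
\qquad\text{for all }\eta\in K-K,\ \xbar\in\exp^c_{x_0}(K).
\]
They form a linear space, whose dimension we call the \emph{nullity} of $K$.

\begin{cor}\label{cor:nullity}
Take $r=\infty$ in Theorem~\ref{thm:main}, and let $K$ have dimension $k$ and nullity $l$. Then conditions (i)--(iii) fail if $l\leq k$, and hold if $l\geq2k$.
\end{cor}

For segments these two cases are exhaustive. They show, for instance, that the cost $|x-\xbar|^{-2}$, which is the example examined in \cite{KK14}, admits no degeneracy at all. In the range $k<l<2k$ the tensor along $K$ does not decide the question, and higher derivatives of the cost enter. Thus in dimension five a disc of type $(1,1,4,6,12)$ is a subdifferential, while a disc of type $(1,1,4,6,10)$ or $(1,1,4,4,\infty)$ is not.

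Our second theorem is global. Let $G$ be a compact connected Lie group with a bi-invariant metric, and let $U\subset G\times G$ be a closed subgroup acting freely on $G$ by $(u_1,u_2)\cdot g=u_1gu_2^{-1}$. The orbit space $M$, with its quotient metric, is a \emph{biquotient}. Examples are products of round spheres, symmetric spaces of compact type, and all normal homogeneous spaces. Lebedeva, Petrunin and Zolotov \cite{LPZ19} showed that $c=\frac12\dist^2$ satisfies \eqref{MTW} on every biquotient. Let $\kappa(M)$ be the largest $k\geq0$ for which some tangent space of $M$ contains subspaces $E\perp N$ with
\begin{equation}\label{eq:kappa}
\dim E=k,\quad\dim N=k+1,\quad\sec(Y,Z)=0\ \text{ for all nonzero }Y\in E,\ Z\in N.
\end{equation}
Recall that $M$ has \emph{positive second intermediate Ricci curvature}, $\Ric_2>0$, if $\sec(Y,Z_1)+\sec(Y,Z_2)>0$ for every orthonormal triple $Y,Z_1,Z_2$. Since $M$ has nonnegative curvature, this says that $\kappa(M)=0$.

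\begin{thm}\label{thm:biquotient}
Let $M$ be a biquotient and $c=\frac12\dist^2$. Let $u$ range over the Brenier solutions from $\mu$ to $\nu$, where $\mu\leq C\vol$ and $\nu\geq C^{-1}\vol$ for some $C$. Then
\[
\max_{u}\ \max_{x\in M}\ \affdim\partial u(x)=\kappa(M),
\]
and the maximum is attained with $\nu$ the normalized volume. All of the corresponding optimal maps are continuous if and only if $\Ric_2>0$.
\end{thm}

No assumption is made about the cut locus. For a product of round spheres $S^a\times S^b$ with $a\leq b$, the maximal dimension is $\min(a,b-1)$. In particular, continuity fails for the product metrics on $S^2\times S^2$, $S^2\times S^3$ and $S^3\times S^3$. These three manifolds also carry biquotient metrics with $\Ric_2>0$ (see \cite{DGM23}), and for those metrics continuity holds.

Two difficulties arise in Theorem~\ref{thm:main}. In the critical case $\sigma(K)=n/2$ a plain comparison of volumes is inconclusive. We gain a small factor by moving to an extremal point of the contact set, a device also used in \cite{KK14}. In the converse direction, a singular solution must be built for a nonlinear cost along a set $K$ that need not be small. The key observation is that \eqref{MTW} forces every Taylor coefficient of $c$ that could obstruct the construction to vanish (Lemma~\ref{lem:rescale}). In Theorem~\ref{thm:biquotient} the difficulty is that the cost is singular at the cut locus. We get around it by lifting the potential to the space of paths in $G$, where it becomes convex.

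Section~\ref{sec:setup} collects the facts we need from $c$-convex geometry. Section~\ref{sec:euclidean} presents the obstruction and the construction for ordinary convex functions, where both are easiest to see. Section~\ref{sec:type} studies the type, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:nullity}. Theorem~\ref{thm:biquotient} is proved in Section~\ref{sec:biquotient}. The examples mentioned above are verified in the Appendix.

\section{$c$-convex geometry}\label{sec:setup}

Let $\Omega$ and $\Omegabar$ be relatively compact domains in $n$-dimensional Riemannian manifolds. Closures are written $\Omega^{\cl}$ and $\Omegabar^{\cl}$. The symbols $D$ and $\Dbar$ stand for differentials in the first and second variables.

\begin{rmk}
For $p\in\R^n$ we write $p=(p',p'')\in\R^k\times\R^{n-k}$, and $\Leb{\cdot}$ is Lebesgue measure. A function is \emph{quasiconvex} if its sublevel sets are convex. Constants $C$, and those implicit in $\lesssim$, may change from line to line but never depend on the small height $h$.
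\end{rmk}

\noindent\underline{\textbf{Smoothness}}:
\begin{equation}\label{A0}\tag{A0}
c\text{ is }C^\infty\text{ on a neighborhood of }\Omega^{\cl}\times\Omegabar^{\cl}.
\end{equation}

\noindent\underline{\textbf{Twist}}: for all $x\in\Omega^{\cl}$ and $\xbar\in\Omegabar^{\cl}$,
\begin{equation}\label{A1}\tag{A1}
-Dc(x,\cdot)\text{ is injective on }\Omegabar^{\cl},\qquad-\Dbar c(\cdot,\xbar)\text{ is injective on }\Omega^{\cl}.
\end{equation}
The inverse maps are $\exp^c_x$ and $\exp^c_{\xbar}$.

\medskip
\noindent\underline{\textbf{Nondegeneracy}}:
\begin{equation}\label{A2}\tag{A2}
\Dbar Dc\text{ is invertible on }\Omega^{\cl}\times\Omegabar^{\cl}.
\end{equation}

\noindent\underline{\textbf{MTW}}: in local coordinates put $A_{ij}(x,\pbar):=-D^2_{ij}c(x,\exp^c_x(\pbar))$. With $\xbar=\exp^c_x(\pbar)$, we require
\begin{equation}\label{MTW}\tag{MTW}
\mathfrak S_{(x,\xbar)}(V,\eta):=D^2_{\pbar_k\pbar_l}A_{ij}(x,\pbar)V^iV^j\eta_k\eta_l\geq0\quad\text{whenever }\langle\eta,V\rangle=0.
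\end{equation}
The tensor $\mathfrak S$ is independent of the coordinates, and the condition is symmetric in the two domains \cite{MTW05,KM10}. Its strict form asks for strict inequality when $V$ and $\eta$ are nonzero.

\begin{defin}
A set $E\subset\Omega^{\cl}$ is \emph{$c$-convex with respect to $\xbar$} if $-\Dbar c(E,\xbar)$ is convex, and similarly for subsets of $\Omegabar^{\cl}$. The domains are \emph{mutually $c$-convex} if the closure of each is $c$-convex with respect to every point in the closure of the other.
\end{defin}

\begin{defin}
A function on $\Omega^{\cl}$ is \emph{$c$-convex} if it has the form
\begin{equation}\label{eq:cconvex}
u(x)=\max_{\xbar\in\bar E}\big[-c(x,\xbar)-v(\xbar)\big]
\end{equation}
with $\bar E\subset\Omegabar^{\cl}$ compact and $v$ continuous. Its \emph{$c$-subdifferential} $\partial_cu(x)$ consists of those $\xbar\in\Omegabar^{\cl}$ for which $x$ minimizes $u+c(\cdot,\xbar)$ on $\Omega^{\cl}$. At almost every $x$ the function $u$ is differentiable, and then $\partial_cu(x)$ is the single point $T(x):=\exp^c_x(Du(x))$. If $\mu$ is absolutely continuous and $T_\#\mu=\nu$, we call $u$ a \emph{Brenier solution} from $\mu$ to $\nu$.
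\end{defin}

By the usual formula for a maximum of smooth functions, the subdifferential of \eqref{eq:cconvex} at $x_0\in\Omega$ is the convex hull of the covectors $-Dc(x_0,\xbar)$, where $\xbar$ runs over the maximizers.

Until the end of Section~\ref{sec:proof} the hypotheses of Theorem~\ref{thm:main} are in force. We use \eqref{MTW} through Loeper's maximum principle \cite{Loe09}, in a quantitative form that goes back to \cite{KM10,GK15}. We include the short proof.

\begin{lem}\label{lem:loeper}
There is $L\geq1$ with the following property. Let $\xbar_0,\xbar\in\Omegabar^{\cl}$, let $x:[0,1]\to\Omega^{\cl}$ be a curve for which $-\Dbar c(x(t),\xbar_0)$ is affine in $t$, and set $\phi(t):=-c(x(t),\xbar)+c(x(t),\xbar_0)$. Then $\phi$ is quasiconvex, and
\begin{equation}\label{eq:loeper}
\phi(1)-\phi(0)\geq\min\{L\phi'(0),\,L^{-1}\phi'(0)\}.
\end{equation}
The same is true with the two domains interchanged.
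\end{lem}

\begin{proof}
By \eqref{MTW} and compactness, $\mathfrak S(V,\eta)\geq-C|\langle\eta,V\rangle||V||\eta|$ for arbitrary $V$ and $\eta$. Fix $t$. Join $\xbar_0$ to $\xbar$ by a curve $\xbar(s)$, $0\leq s\leq1$, along which $-Dc(x(t),\xbar(s))$ has constant velocity $\eta$, and let
\[
H(s):=\frac{d^2}{d\tau^2}\Big|_{\tau=t}\big[-c(x(\tau),\xbar(s))+c(x(\tau),\xbar_0)\big].
\]
Then $H(0)=0$, and $H'(0)=0$ by the assumption on the curve $x$. Moreover $H''(s)=\mathfrak S(\dot x,\eta)$ and $\langle\eta,\dot x\rangle=\phi'(t)$. Hence $\phi''(t)=H(1)\geq-C|\phi'(t)|$.

Take $L=e^C$. By Gronwall's inequality, $\phi'(t_0)>0$ implies $\phi'\geq L^{-1}\phi'(t_0)$ on $[t_0,1]$, and $\phi'(t_0)<0$ implies $\phi'\leq L^{-1}\phi'(t_0)$ on $[0,t_0]$. Both assertions follow.
\end{proof}

Taking intersections of sublevel sets gives the following.

\begin{cor}[\cite{Loe09,Liu09,FKM13a}]\label{cor:sections}
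Let $u$ be $c$-convex. For each $\xbar\in\Omegabar^{\cl}$, the sublevel sets of $u+c(\cdot,\xbar)$ are $c$-convex with respect to $\xbar$, and in particular connected. For each $x_0\in\Omega$ we have $\partial u(x_0)=-Dc(x_0,\partial_cu(x_0))$.
\end{cor}

\section{Euclidean case}\label{sec:euclidean}

For the Euclidean cost, a subdifferential of $u$ is a set on which the Legendre transform of $u$ is affine. The two lemmas of this section concern such sets, and both will be used later for nonlinear costs. The first is the obstruction. It extends Caffarelli's theorem to functions with some directions of quadratic growth, and its proof follows Mooney \cite[Lemma 2.3]{Moo15}.

\begin{lem}\label{lem:obstruction}
Let $\psi\geq0$ be convex on a ball centered at $0\in\R^d$, with $\det D^2\psi\geq\lambda>0$ almost everywhere. Let $E\subset Q$ be subspaces of $\R^d$, where $E$ has dimension $k\geq1$ and $Q$ has codimension $l$. Suppose that $\psi=0$ on a neighborhood of $0$ in $E$, and that $\psi(sy)=O(s^2)$ as $s\to0$ for each $y\in Q$. Then $l>k$.
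\end{lem}

\begin{proof}
Every subgradient of $\psi$ at $0$ is orthogonal to $Q$, so subtracting the corresponding linear function preserves the hypotheses. If $l\geq1$, we may therefore fix a unit vector $e\perp Q$ and assume that $\psi(se)=o(s)$ as $s\downarrow0$.

The convex set $\{\psi\leq h\}$ contains $0$ and $d$ mutually orthogonal vectors: $k$ of length $\gtrsim1$, another $d-k-l$ of length $\gtrsim h^{1/2}$, and $l$ of length $\gtrsim h$. Thus its volume is $\gtrsim h^{(d-k+l)/2}$. If $l\geq1$, the direction $e$ improves this by a factor that tends to infinity as $h\to0$. On the other hand, the Monge--Amp\`ere measure of $\psi$ is at least $\lambda$ times Lebesgue measure, so $\Leb{\{\psi\leq h\}}\lesssim h^{d/2}$ by \cite[Lemma 2.2]{Moo15}. The two estimates are incompatible when $l\leq k$.
\end{proof}

We turn to the construction. Let $1\leq k<n$, and let $K\subset\R^k$ be a convex body. Fix weights
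\begin{equation}\label{eq:weights}
\alpha_1=\dots=\alpha_k=1,\qquad\tfrac12\geq\alpha_{k+1}\geq\dots\geq\alpha_n>0,\qquad\tau:=\sum_{j=1}^n\alpha_j,
\end{equation}
and dual dilations $A_h:=\diag(h^{\alpha_j})$ and $B_h:=\diag(h^{1-\alpha_j})$. For small $\epsilon>0$ define
\[
\rho(\pbar):=\sum_{j>k}|\pbar^j|^{1/(1-\alpha_j)},\qquad\varphi(\pbar):=(1+\epsilon|\pbar'|^2)\rho(\pbar).
\]
Then $\rho\circ B_h=h\rho$ and $\varphi\circ B_h=h\varphi$. This is an anisotropic version of the examples of Pogorelov and Caffarelli; in dimension three it appears in \cite[Section 4]{Moo15}. We will work on the cylinders and the shell
\[
\cyl_R:=\{\pbar\mid\pbar'\in K,\ \rho(\pbar)\leq R\},\qquad\Sigma:=\{\pbar\in\cyl_1\mid\rho(\pbar)\geq\tfrac12\}.
\]

\begin{lem}\label{lem:model}
If $\epsilon$ is small, then $\rho\leq\varphi\leq2\rho$ on $K\times\R^{n-k}$ and $D\varphi\neq0$ on $\Sigma$. For every $\Lambda\geq1$ there is $\gamma>0$ such that
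\begin{equation}\label{eq:strong}
\varphi(\qbar)-\varphi(\pbar)-D\varphi(\pbar)\cdot(\qbar-\pbar)\geq\gamma|\qbar-\pbar|^2\qquad\text{for }\pbar\in\Sigma,\ \qbar\in\cyl_\Lambda.
\end{equation}
\end{lem}

\begin{proof}
The first two claims are clear. Fix $j>k$, and write $t=\pbar^j$ and $s=1/(1-\alpha_j)\in(1,2]$. For $t\neq0$, the second derivative of $(1+\epsilon|\pbar'|^2)|t|^s$ in a direction $\eta$ is at least
\begin{multline*}
s(s-1)|t|^{s-2}|\eta^j|^2-C\epsilon|t|^{s-1}|\eta^j||\eta'|+2\epsilon|t|^s|\eta'|^2\\
\geq\tfrac12s(s-1)|t|^{s-2}|\eta^j|^2+\epsilon|t|^s|\eta'|^2,
\end{multline*}
provided $\epsilon$ is small in terms of $K$ and $s$. Summing over $j$, we find $D^2\varphi(\eta,\eta)\gtrsim|\eta''|^2+\rho|\eta'|^2$ on the convex set $\cyl_\Lambda$, away from the hyperplanes $\pbar^j=0$. Along the segment from $\pbar$ to $\qbar$ we have $\rho\geq\frac14$ on a fixed initial fraction. Since $\varphi$ is $C^1$, integration gives \eqref{eq:strong} for segments contained in none of these hyperplanes, and continuity gives it in general.
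\end{proof}

The gradient of $\varphi$ carries the shell $B_h\Sigma$, of volume comparable to $h^{n-\tau}$, to a set of volume comparable to $h^\tau$. It therefore produces a source density of size $h^{n-2\tau}$ there. This is the origin of the threshold in Theorem~\ref{thm:main}. For the Euclidean cost any weights \eqref{eq:weights} may be used. For a general cost we will be able to use those with $\alpha_j\geq1/m_j$.

\section{General costs -- the type of a convex set}\label{sec:type}

Fix $x_0$ and $K$ as in Definition~\ref{def:type}, and a point $\xbar_0$ with $-Dc(x_0,\xbar_0)$ in the relative interior of $K$. As in \cite{FKM13a,Liu09,KK14}, we pass to the coordinates
\begin{align*}
p&:=-\Dbar c(x,\xbar_0)+\Dbar c(x_0,\xbar_0),\\
\pbar&:=[-\Dbar Dc(x_0,\xbar_0)]^{-1}\big(-Dc(x_0,\xbar)+Dc(x_0,\xbar_0)\big).
\end{align*}
They take values in the cotangent and tangent spaces at $\xbar_0$, which we identify with $\R^n$ by an orthonormal basis. The closed domains become compact convex sets $P$ and $\bar P$ with $0$ in their interiors. We may assume that $K$ becomes a convex body in $\R^k\times\{0\}$. It lies in the interior of $\bar P$ and contains a $k$-dimensional ball of some radius $r_0$ about $0$. Define
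\[
b(p,\pbar):=-c(x,\xbar)+c(x,\xbar_0)+c(x_0,\xbar)-c(x_0,\xbar_0).
\]
Then
\begin{equation}\label{eq:normal}
b(0,\pbar)=b(p,0)=0,\qquad Db(0,\pbar)=\pbar,\qquad\Dbar b(p,0)=p.
\end{equation}
Consequently, uniformly on $P\times\bar P$,
\begin{equation}\label{eq:taylor}
b(p,\pbar)=p\cdot\pbar+O(|\pbar|^2),\qquad Db(p,\pbar)=\pbar+O(|\pbar|^2).
\end{equation}
By Lemma~\ref{lem:loeper}, $b$ is quasiconvex in each variable separately, and
\begin{equation}\label{eq:lower}
b(p,\pbar)\geq\min\{L\,p\cdot\pbar,\ L^{-1}p\cdot\pbar\}.
\end{equation}

It is convenient to replace $F_K$ by the nonnegative quasiconvex function
\[
\Phi(p):=\max_{\pbar\in K}b(p,\pbar).
\]
Taking $\pbar=r_0p'/|p'|$ in \eqref{eq:lower} shows that $|p'|\lesssim\Phi(p)$. A second use of \eqref{eq:lower} then gives
\begin{equation}\label{eq:Phi}
|p'|+\max_{\pbar\in K}|b(p,\pbar)|\leq C\Phi(p).
\end{equation}
Since $F_K=\osc_{\pbar\in K}b(\cdot,\pbar)$, we have $\Phi\leq F_K\leq C\Phi$.

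We first show that the type can be computed along straight lines in these coordinates. Similar facts are known for smooth convex functions of finite type \cite{Sch91}, and the invariant is modelled on the multitype of several complex variables \cite{Cat84}. For integers $m\geq1$ let
\[
\mathcal V_m:=\{V\in\R^n\mid\Phi(tV)=O(|t|^m)\text{ as }t\to0\}.
\]
Each $\mathcal V_m$ is a linear subspace, because $\Phi(tV+tW)\leq\max\{\Phi(2tV),\Phi(2tW)\}$. By \eqref{eq:Phi} and Taylor's formula,
\begin{equation}\label{eq:jets}
V\in\mathcal V_m\iff\partial_V^ib(0,\pbar)=0\ \text{ for all }i<m\text{ and }\pbar\in K.
\end{equation}
In particular $\mathcal V_1=\R^n$ and $\mathcal V_2=\{p'=0\}$. After a rotation in the last $n-k$ variables, there are numbers $n_1\leq\dots\leq n_n$ in $\mathbb N\cup\{\infty\}$ such that $\mathcal V_m=\spn\{e_j\mid n_j\geq m\}$ for every $m$.

\begin{lem}\label{lem:type}
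\begin{enumerate}[(a)]
\item For $0<h\leq1$, the set $\{\Phi\leq h\}$ lies in an ellipsoid centered at $0$ with semiaxes $\ell_1\leq\dots\leq\ell_n$ satisfying $\ell_j\lesssim h^{1/n_j}$.
\item $n_j=m_j$ for every $j$.
\item If $K$ has nullity $l$, its type consists of $k$ entries equal to $1$, then $n-k-l$ entries equal to $2$, and then $l$ entries in $\{4,6,8,\dots\}\cup\{\infty\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $n_j<\infty$, no unit vector $V\in\spn\{e_1,\dots,e_j\}$ belongs to $\mathcal V_{n_j+1}$. By \eqref{eq:jets} and compactness there is $\delta>0$ such that, for every such $j$ and $V$, we can find $1\leq i\leq n_j$ and $\pbar\in K$ with
\begin{equation}\label{eq:nonvanishing}
|\partial_V^ib(p,\pbar)|\geq\delta\qquad\text{for all }|p|\leq\delta.
\end{equation}
Consider the convex body $Z:=\{\Phi\leq h\}\cap\{|p|\leq\delta\}$, and let $\lambda_1\leq\dots\leq\lambda_n$ be the semiaxes of its inscribed John ellipsoid. The span of the axes numbered $j,\dots,n$ meets $\spn\{e_1,\dots,e_j\}$ in some unit vector $V$. So $Z$ contains a segment of length $\lambda_j$ parallel to $V$. On this segment $|b(\cdot,\pbar)|\lesssim h$ by \eqref{eq:Phi}. Taking an $i$-th finite difference and using \eqref{eq:nonvanishing}, we obtain $\lambda_j^i\lesssim h$. Hence $\lambda_j\lesssim h^{1/n_j}$, and this is trivially true when $n_j=\infty$.

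Finally, $\{\Phi\leq h\}$ is convex, contains $0$, and lies in the bounded set $P$. It is therefore contained in $C(Z-Z)$, and John's lemma gives (a).

(b) Quasiconvexity gives, for small $p$,
\begin{equation}\label{eq:axes}
\Phi(p)\leq\max_i\Phi(np^ie_i).
\end{equation}
Thus $\Phi=O(|p|^m)$ on $\spn\{e_j,\dots,e_n\}$ for every finite $m\leq n_j$, and $m_j\geq n_j$. Conversely, suppose $\Phi\leq C|p|^m$ on a submanifold of dimension $n-j+1$ through $0$. For small $t$, the projection of $\{\Phi\leq Ct^m\}$ to the tangent space of this submanifold contains a ball of radius $t/2$. The ellipsoid in (a) then has $\ell_j\geq t/2$. So $t\lesssim t^{m/n_j}$, which means $m\leq n_j$.

(c) If $V\in\mathcal V_2$ and $\pbar\in K$, then \eqref{eq:lower} gives $b(tV,\pbar)\geq0$ for both signs of $t$. The order of vanishing is therefore even or infinite. The function $\pbar\mapsto\partial_V^2b(0,\pbar)$ vanishes with its gradient at $0$, by \eqref{eq:normal}, and its second derivative in a direction $\eta$ is $\mathfrak S(V,\eta)$. It vanishes on $K$ precisely when $\mathfrak S(V,\eta)=0$ along $K$ for all $\eta$ parallel to $K$. Hence $\mathcal V_3=\mathcal V_4$ is the space that defines the nullity.
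\end{proof}

The type is defined through derivatives of $b$ in the first variable only, at points of $K$. The next lemma shows that \eqref{MTW} then controls the mixed derivatives transverse to $K$ as well. For weights as in \eqref{eq:weights}, put
\[
b_{h,\theta}(p,\pbar):=\frac{b(\theta A_hp,B_h\pbar)}{\theta h}.
\]

\begin{lem}\label{lem:rescale}
Suppose that $\alpha_j\geq1/m_j$ for all $j$. For every $R\geq1$ there are $h_R\in(0,1]$ and $C_R$ such that, for $0<h\leq h_R$ and $0<\theta\leq1$,
\begin{equation}\label{eq:rescale}
\|b_{h,\theta}(p,\pbar)-p\cdot\pbar\|_{C^2(\{|p|\leq R\}\times\cyl_R)}\leq C_R\theta.
\end{equation}
\end{lem}

\begin{proof}
Fix $p$ and $\pbar$, with $\pbar'$ in the relative interior of $K$. We claim that
\begin{equation}\label{eq:Oh}
b(A_hp,B_h\pbar)=O(h)\qquad\text{as }h\to0.
\end{equation}
The lower bound follows from \eqref{eq:lower}, since $A_hp\cdot B_h\pbar=h\,p\cdot\pbar$. For the upper bound, choose $s\in(0,1)$ with $\pbar'/s\in K$. Then $B_h\pbar$ lies on the segment joining
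\[
\qbar_1:=(\pbar'/s,0)\qquad\text{and}\qquad\qbar_2:=(1-s)^{-1}B_h(0,\pbar'').
\]
By \eqref{eq:axes} and the assumption on the weights, $b(A_hp,\qbar_1)\leq\Phi(A_hp)=O(h)$. Since $1-\alpha_j\geq\frac12$ for $j>k$, we have $|\qbar_2|^2=O(h)$, and so \eqref{eq:taylor} gives $b(A_hp,\qbar_2)=O(h)$. Quasiconvexity in the second variable proves \eqref{eq:Oh}.

Now expand $b$ in the variables $(p,\pbar'')$, with coefficients depending smoothly on $\pbar'$. Give $p^j$ the weight $\alpha_j$, and give $\pbar^j$, $j>k$, the weight $1-\alpha_j$. All these weights are positive. By \eqref{eq:Oh}, the coefficient of every monomial of weight less than $1$ vanishes for $\pbar'\in K$. Taylor's formula of sufficiently high order therefore expresses $b$, for $\pbar'\in K$ and small $(p,\pbar'')$, as a finite sum of monomials of weight at least $1$ multiplied by smooth functions. As $A_h$ and $B_h$ have norm at most $1$, the functions $b_{h,1}$ are bounded in $C^4(\{|p|\leq R\}\times\cyl_R)$, uniformly for small $h$. By \eqref{eq:normal},
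\[
b_{h,\theta}(p,\pbar)-p\cdot\pbar=\theta\int_0^1(1-t)\,D^2b_{h,1}(t\theta p,\pbar)(p,p)\,dt,
\]
and \eqref{eq:rescale} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Clearly (ii) implies (i). We prove the other two implications in the coordinates of Section~\ref{sec:type}.

\subsection{The obstruction}

\begin{proof}[Proof that (i) implies (iii)]\
\subsubsection*{Step 0}
Choose the base point $\xbar_0$ inside the open set on which $\nu$ is bounded below. Let $f$ be the density of $\mu$, and put
\[
\tilde u(p):=u(x)+c(x,\xbar_0)-u(x_0)-c(x_0,\xbar_0),\qquad S_h:=\{p\in P\mid\tilde u(p)\leq h\}.
\]
By (i) and Corollary~\ref{cor:sections}, $\tilde u\geq\Phi\geq0$. Writing $\sigma=\sigma(K)$, Lemma~\ref{lem:type} gives
\begin{equation}\label{eq:volS}
\Leb{S_h}\lesssim h^\sigma.
\end{equation}
We will find a large set of targets that receives its mass only from $S_h$.

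\subsubsection*{Step 1}
Project the ellipsoid of Lemma~\ref{lem:type} onto $\{p'=0\}$. A projection does not increase the $i$-th largest semiaxis, for any $i$. Together with \eqref{eq:Phi}, this provides an orthonormal basis $w_1,\dots,w_n$, depending on $h$, such that $w_j=e_j$ for $j\leq k$ and
\[
|p\cdot w_j|\lesssim h^{1/m_j}\qquad\text{for }p\in S_h,\ 1\leq j\leq n.
\]
Let $z$ maximize $p\cdot w_n$ over the contact set $S_0$. Then $(p-z)\cdot w_n\leq d_h$ on $S_h$, where $d_h:=\max_{S_h}\dist(\cdot,S_0)$. By compactness, $d_h\to0$ as $h\to0$. Define $a_j:=h^{1/m_j}$, with one exception:
\[
a_n:=\max\{d_h,h^{1/2}\}\qquad\text{if }m_n=\infty.
\]
In all cases
\begin{equation}\label{eq:widths}
(p-z)\cdot w_j\lesssim a_j\ \text{ on }S_h,\qquad\text{and}\qquad a_j\geq h^{1/2}\ \text{ for }j>k.
\end{equation}

\subsubsection*{Step 2}
Consider
\[
W:=\{\pbar\in\bar P\mid b(p,\pbar)-b(z,\pbar)\leq h/2\text{ for all }p\in S_h\},
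\]
which contains $0$. We claim that it contains $\pbar_j:=\epsilon(h/a_j)w_j$ for each $j$, if $\epsilon>0$ is small independently of $h$.

For $j>k$ we have $|\pbar_j|^2\leq\epsilon^2h$. So \eqref{eq:taylor} and \eqref{eq:widths} give $b(p,\pbar_j)-b(z,\pbar_j)\leq C\epsilon h$.

For $j\leq k$ we have $\pbar_j=\epsilon e_j\in K$, and $b(z,\pbar_j)=0$ by \eqref{eq:Phi}. For $p\in S_h$, the function $\beta(t):=b(p,te_j)$ satisfies $|\beta|\lesssim h$ on $[0,r_0]$, again by \eqref{eq:Phi}. Apply \eqref{eq:loeper}, with the domains interchanged, on the interval $[t,r_0]$. It shows that $\beta'(t)\leq Ch$ for $0\leq t\leq r_0/2$. Hence $b(p,\pbar_j)=\beta(\epsilon)\leq C\epsilon h$, and the claim is proved.

\subsubsection*{Step 3}
By Lemma~\ref{lem:loeper}, $W$ is $c$-convex with respect to the point with coordinate $z$. In other words, its image under $\Psi:=Db(z,\cdot)$ is convex. This image contains the simplex $\Delta$ with vertices $0,\Psi(\pbar_1),\dots,\Psi(\pbar_n)$. The vectors $\pbar_j$ are orthogonal, and \eqref{eq:taylor} gives $|\Psi(\pbar_j)-\pbar_j|\leq C\epsilon|\pbar_j|$. Thus $\Leb{\Delta}\gtrsim\prod_j|\pbar_j|$ for small $\epsilon$.

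By \eqref{A1} and \eqref{A2}, the map $\Psi$ is bi-Lipschitz, uniformly in $z\in P$. Therefore $\Psi^{-1}(\Delta)\subset W$ lies within distance $C\epsilon$ of $0$. Fixing $\epsilon$ so small that $\nu$ is bounded below there, we conclude that
\begin{equation}\label{eq:volW}
\nu(W)\gtrsim\frac{h^n}{a_1\cdots a_n}.
\end{equation}

\subsubsection*{Step 4}
Let $\pbar\in W$. By Corollary~\ref{cor:sections}, the set
\[
\{p\in P\mid\tilde u(p)-b(p,\pbar)\leq-b(z,\pbar)\}
\]
is connected. It contains $z$, where $\tilde u=0$, and by the definition of $W$ it contains no point where $\tilde u=h$. So it lies in $S_h$. It also contains every minimizer of $\tilde u-b(\cdot,\pbar)$, and hence every point that $T$ sends to $\pbar$. This proves $\nu(W)\leq\mu(S_h)$.

\subsubsection*{Step 5}
Combining Step 4 with \eqref{eq:volS}, \eqref{eq:volW} and H\"older's inequality, we obtain
\[
h^{\,n-(2-1/r)\sigma}\lesssim\frac{a_n}{h^{1/m_n}}\,\|f\|_{L^r(S_h)}.
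\]
The right side is bounded as $h\to0$, so $(2-1/r)\sigma\leq n$. The right side tends to zero if $r<\infty$, because $\Leb{S_h}\to0$. It also tends to zero if $m_n=\infty$, because then $a_n\to0$. In these two cases the inequality must be strict, which is (iii).
\end{proof}

\subsection{The construction}\label{sec:construction}

\begin{proof}[Proof that (iii) implies (ii)]\
\subsubsection*{Step 0}
Condition (iii) forces $\sigma(K)<n$, so $k<n$. Put $\alpha_j:=1/m_j$ when $m_j<\infty$, and give the remaining $\alpha_j$ a common small positive value. We obtain weights as in \eqref{eq:weights} such that
\begin{equation}\label{eq:tau}
(2-1/r)\tau<n,\qquad\text{or}\qquad r=\infty\ \text{ and }\ 2\tau=n.
\end{equation}
Let $\varphi$ be the function of Lemma~\ref{lem:model}. Set $R_0:=1+\max_\Sigma|D\varphi|$ and $R_1:=\max_{\cyl_1}|\pbar|$, and choose $\Lambda\geq R_0$ with
\begin{equation}\label{eq:Lambda}
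2\Lambda^{-1}+2R_0R_1\Lambda^{-\alpha_n}\leq\tfrac12.
\end{equation}
Apply Lemma~\ref{lem:rescale} with $R=\Lambda$, and write $h_0:=h_\Lambda$ and $\cyl:=\cyl_{h_0}$. The target measure $\nu$ is normalized Lebesgue measure on $\cyl$. Everything below holds for all sufficiently small $\theta>0$.

\subsubsection*{Step 1}
We define the inverse $X$ of the transport map. Up to the null set $K$, the cylinder $\cyl$ is the disjoint union of the shells
\[
\Sigma_h:=\{\pbar\in\cyl\mid h/2<\rho(\pbar)\leq h\},\qquad h=2^{-i}h_0,\quad i\geq0.
\]
For $\pbar\in\Sigma_h$ let $\zeta:=B_h^{-1}\pbar\in\Sigma$. By \eqref{eq:rescale} and the contraction principle, the equation
\begin{equation}\label{eq:xi}
\Dbar b_{h,\theta}(\xi,\zeta)=D\varphi(\zeta)
\end{equation}
has a unique solution with $|\xi|\leq R_0$. It depends continuously on $\zeta$, and $\xi=D\varphi(\zeta)+O(\theta)$. In particular $|\xi|\geq r_1:=\frac12\min_\Sigma|D\varphi|>0$. Set
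\[
X(\pbar):=\theta A_h\xi.
\]

\subsubsection*{Step 2}
We claim that
\begin{equation}\label{eq:support}
\theta\varphi(\qbar)-b(X(\pbar),\qbar)\geq\theta\varphi(\pbar)-b(X(\pbar),\pbar)\qquad\text{for }\pbar\in\Sigma_h,\ \qbar\in\cyl.
\end{equation}

\noindent\emph{Case 1:} $\rho(\qbar)\leq\Lambda h$. Put $\tilde\zeta:=B_h^{-1}\qbar\in\cyl_\Lambda$. The difference of the two sides, divided by $\theta h$, equals
\[
\varphi(\tilde\zeta)-\varphi(\zeta)-\big[b_{h,\theta}(\xi,\tilde\zeta)-b_{h,\theta}(\xi,\zeta)\big].
\]
By \eqref{eq:strong}, \eqref{eq:rescale} and \eqref{eq:xi}, this is at least $(\gamma-C\theta)|\tilde\zeta-\zeta|^2\geq0$.

\medskip
\noindent\emph{Case 2:} $H:=\rho(\qbar)>\Lambda h$. This time we rescale by $H\leq h_0$. We have $X(\pbar)=\theta A_H\hat\xi$, where $\hat\xi:=A_{h/H}\xi$ has length at most $R_0\Lambda^{-\alpha_n}$. The points $B_H^{-1}\qbar$ and $B_H^{-1}\pbar$ lie in $\cyl_1$. The value of $\varphi$ is at least $1$ at the first and at most $2/\Lambda$ at the second. By \eqref{eq:rescale} and \eqref{eq:Lambda}, the difference of the two sides of \eqref{eq:support}, divided by $\theta H$, is at least
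\[
1-2\Lambda^{-1}-2R_0R_1\Lambda^{-\alpha_n}-C\theta>0.
\]

\subsubsection*{Step 3}
We show that $\mu:=X_\#\nu$ has a density in $L^r$. If $(\xi,\zeta)$ and $(\tilde\xi,\tilde\zeta)$ solve \eqref{eq:xi} for the same $h$, then \eqref{eq:strong} and \eqref{eq:rescale} give
\[
2\gamma|\zeta-\tilde\zeta|\leq|D\varphi(\zeta)-D\varphi(\tilde\zeta)|\leq2|\xi-\tilde\xi|+C\theta|\zeta-\tilde\zeta|.
\]
So $\zeta\mapsto\xi$ has a Lipschitz inverse, uniformly in $h$. Since $\det A_h=h^\tau$ and $\det B_h=h^{n-\tau}$, it follows that $\mu$ has a density
\[
f\leq C_\theta\sum_{h=2^{-i}h_0}h^{n-2\tau}\,\mathbf 1_{\mathcal A_h},\qquad\mathcal A_h:=\theta A_h\{r_1\leq|\xi|\leq R_0\}.
\]
The term indexed by $h$ has $L^r$ norm $\lesssim h^{n-(2-1/r)\tau}$. This is summable in the first case of \eqref{eq:tau}. In the second case the coefficients equal $1$, and the sets $\mathcal A_h$ have bounded overlap because $\|A_t\|\leq t^{\alpha_n}$ for $t\leq1$. Thus $f$ is bounded.

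\subsubsection*{Step 4}
The function
\[
u(x):=\max_{\qbar\in\cyl}\big[b(p,\qbar)-\theta\varphi(\qbar)\big]-c(x,\xbar_0)
\]
is $c$-convex. By \eqref{eq:support}, $\pbar$ is a maximizer when $p=X(\pbar)$. Since $u$ is differentiable $\mu$-almost everywhere, $T\circ X$ is the identity $\nu$-almost everywhere, and so $T_\#\mu=\nu$. The interior of $\cyl$ meets $K$, hence $u$ is admissible. At $p=0$ the maximizers are the zeros of $\varphi$, that is, the points of $K$. Therefore $\partial u(x_0)=K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nullity}]
By Lemma~\ref{lem:type}(c),
\[
\sigma(K)-\frac n2=\frac{k-l}2+\sum_{j>n-l}\frac1{m_j},
\]
and each of the $l$ terms in the sum lies in $[0,\frac14]$. If $l\leq k$, the right side is nonnegative, and it vanishes only if $l=k$ and $m_n=\infty$. If $l\geq2k$, it is nonpositive, and it vanishes only if $m_n=4$.
\end{proof}

\section{Biquotients -- proof of Theorem~\ref{thm:biquotient}}\label{sec:biquotient}

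Let $\pi:G\to M$ be the projection, $\g$ and $\mathfrak u\subset\g\oplus\g$ the Lie algebras of $G$ and $U$, and $c_G:=\frac12\dist_G^2$. We identify each $T_gG$ with $\g$ by left translation. A vector $Y\in\g$ is then horizontal at $g$ if and only if
\begin{equation}\label{eq:horizontal}
\langle\Ad_gY,Y_1\rangle=\langle Y,Y_2\rangle\qquad\text{for all }(Y_1,Y_2)\in\mathfrak u.
\end{equation}
We need two known facts, and give their proofs in the form in which we use them. For the first, compare \cite{Tap09}.

\begin{lem}\label{lem:flat}
Two independent horizontal vectors $Y,Z$ at $g$ project to a plane of zero curvature if and only if $[Y,Z]=0$. In that case $\dist(\pi(g\exp Y),\pi(g\exp Z))=|Y-Z|$, provided $|Y-Z|$ is less than the injectivity radius of $M$.
\end{lem}

\begin{proof}
By O'Neill's formula, the unnormalized curvature of the projected plane is $\frac14|[Y,Z]|^2+3|\mathsf A_YZ|^2$, where $\mathsf A$ is the integrability tensor. If $[Y,Z]=0$, then \eqref{eq:horizontal} shows that $Y$ and $Z$ remain horizontal along the flat $g\exp(\spn\{Y,Z\})$. They are parallel there, so $\mathsf A_YZ=0$. Straight lines in this flat are horizontal geodesics and project to geodesics, which gives the formula for the distance.
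\end{proof}

The second fact is the description of $G$ as a quotient of a path space \cite{TT95}, which was applied to optimal transport in \cite{LPZ19}. Let $\mathcal H$ be the space of smooth maps $a:[0,1]\to\g$ with the $L^2$ inner product, and regard $\g$ as the subspace of constant maps. Let $g_a$ solve $g_a^{-1}\dot g_a=a$ with $g_a(0)=e$, and put $\ept(a):=g_a(1)$. Thus $\ept=\exp$ on $\g$.

\begin{lem}\label{lem:paths}
The map $\ept$ is $1$-Lipschitz. For each $z\in G$, the function $a\mapsto\frac12\|a\|^2-c_G(z,\ept(a))$ is convex on $\mathcal H$.
\end{lem}

\begin{proof}
For fixed $a$, every smooth path starting at $e$ has the form $\omega=g_{\tilde a}g_a^{-1}$, and $\omega^{-1}\dot\omega=\Ad_{g_a}(\tilde a-a)$. By bi-invariance,
\[
c_G(z,\ept(a))=\min\{\tfrac12\|\tilde a-a\|^2\mid\ept(\tilde a)=z\}.
\]
This gives the Lipschitz bound, and exhibits the function in question as a supremum of affine functions of $a$.
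\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof that $\affdim\partial u(x_0)\leq\kappa(M)$]\
\subsubsection*{Step 0}
We may assume $k:=\affdim\partial u(x_0)\geq1$. After a left translation of $G$, which replaces $U$ by a conjugate, we have $x_0=\pi(e)$. Let $v(\xbar):=\max_x[-c(x,\xbar)-u(x)]$ be the dual potential. The lifts $\hat u:=u\circ\pi$ and $\hat v:=v\circ\pi$ are dual to each other for the cost $c_G$. Define
\[
\psi(a):=\hat v(\ept(a))+\tfrac12\|a\|^2+\hat u(e),\qquad a\in\mathcal H.
\]
By Lemma~\ref{lem:paths}, $\psi$ is nonnegative, convex, and Lipschitz on bounded sets.

The compact convex set $K:=\{X\in\g\mid\psi(X)=0\}$ consists of the initial velocities of the minimizing geodesics from $e$ to points of $\partial_{c_G}\hat u(e)$. Each such velocity is a subgradient of $\hat u$ at $e$. Each limit of gradients of the semiconvex function $\hat u$ at $e$ is such a velocity \cite{McC01}. Hence $K=\partial\hat u(e)$, which is the horizontal lift of $\partial u(x_0)$. The space $E:=\spn(K-K)$ has dimension $k$ and is horizontal at $e$.

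\subsubsection*{Step 1}
We find a point $X_0$ in the relative interior of $K$ at which $\exp$ is a local diffeomorphism. Let $X$ be the unique element of $K$ of least norm. If $d\exp_X$ were singular, then $\ad X$ would have an eigenvalue in $2\pi i\mathbb Z\setminus\{0\}$. There would be $Y\in\g$ with $\Ad_{\exp X}Y=Y$ and $[X,Y]\neq0$. The vectors $\Ad_{\exp sY}X$ would have the same norm and the same exponential as $X$, so they would lie in $K$, contradicting uniqueness. Thus $X$ is a regular point of $\exp$, and any sufficiently close point of the relative interior can serve as $X_0$.

\subsubsection*{Step 2}
We show that the restriction of $\psi$ to $\g$ satisfies
\begin{equation}\label{eq:MA}
\det D^2\psi\geq\lambda>0\qquad\text{almost everywhere near }X_0.
\end{equation}
Put $S(\xbar):=\exp_{\xbar}(\nabla v(\xbar))$ wherever $v$ is differentiable. If $T(x)$ is such a point, then $S(T(x))=x$. Thus $\nu(S^{-1}(B))\leq\mu(B)$ for Borel sets $B$, and so $S_\#\vol\leq C\vol$. The map $\hat S(g):=\exp_g(\nabla\hat v(g))$ commutes with the action of $U$ and covers $S$. Averaging test functions over $U$, and using that $\pi_\#\vol_G$ is comparable to $\vol$, we deduce $\hat S_\#\vol_G\leq C\vol_G$.

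We now apply the Jacobian equation of \cite[Proposition 4.1 and Theorem 4.2]{CMS01} to $\hat S$. It states that, for almost every $g$, the function $\hat v$ has a Hessian at $g$, the point $z=\hat S(g)$ is not in the cut locus of $g$, and
\[
1=\frac{d(\hat S_\#\vol_G)}{d\vol_G}(z)\cdot\det(d\exp_g)_{\nabla\hat v(g)}\cdot\det\Hess_g\big(\hat v+c_G(z,\cdot)\big).
\]
The first two factors are bounded, so the third is bounded below. Take such a point $g=\exp X$ with $X$ near $X_0$, and write
\[
\psi(Y)=\big[\hat v(\exp Y)+c_G(z,\exp Y)\big]+\big[\tfrac12|Y|^2-c_G(z,\exp Y)\big]+\hat u(e).
\]
The first bracket has a minimum at $Y=X$, and by Step 1 its Hessian determinant there is bounded below. The second bracket is convex. This proves \eqref{eq:MA}.

\subsubsection*{Step 3}
Next we find many directions in which $\psi$ grows at most quadratically. Let $X\in K$, and let $Y\in\mathcal H$ satisfy $(Y(0),Y(1))\in\mathfrak u$. The path
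\[
t\mapsto\exp(-sY(0))\exp(tX)\exp(sY(t))
\]
starts at $e$ and ends in the $U$-orbit of $\exp X$. Its velocity is
\[
a_s=X+sD_XY+O(s^2),\qquad D_XY:=\dot Y+[X,Y].
\]
Since $\hat v$ is $U$-invariant, $\psi(a_s)=\frac12\|a_s\|^2-\frac12|X|^2$. This is smooth in $s$, nonnegative, and zero at $s=0$. So it is $O(s^2)$, and the Lipschitz property gives $\psi(X+sD_XY)=O(s^2)$.

We can write $X_0=tX+(1-t)\tilde X$ with $\tilde X\in K$ and $0<t\leq1$. Convexity then gives $\psi(X_0+stD_XY)=O(s^2)$. Let $\mathcal W\subset\mathcal H$ be the linear span of $E$ and all these paths $D_XY$. By convexity again,
\begin{equation}\label{eq:quadratic}
\psi(X_0+sw)=O(s^2)\qquad\text{for each }w\in\mathcal W.
\end{equation}

\subsubsection*{Step 4}
Let $\mathcal N:=\mathcal W^\perp$, and consider the finite dimensional space
\[
\mathcal J:=\{t\mapsto\Ad_{\exp(-tX_0)}Z\mid Z\in\g\}.
\]
If $w\perp\mathcal J$, then $Y(t):=\Ad_{\exp(-tX_0)}\int_0^t\Ad_{\exp(sX_0)}w(s)\,ds$ vanishes at both endpoints and satisfies $D_{X_0}Y=w$. Thus $\mathcal W\supset\mathcal J^\perp$. It follows that $\mathcal N\subset\mathcal J$ and $\mathcal H=\mathcal W\oplus\mathcal N$. In particular, $Q:=\mathcal W\cap\g$ has codimension at most $\dim\mathcal N$ in $\g$. By \eqref{eq:MA}, \eqref{eq:quadratic} and Lemma~\ref{lem:obstruction},
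\[
\dim\mathcal N\geq k+1.
\]

\subsubsection*{Step 5}
It remains to turn $\mathcal N$ into planes of zero curvature. For $w\in\mathcal N$, integration by parts gives
\begin{align}
\dot w&=-[X,w]&&\text{for all }X\in K,\label{eq:w1}\\
\langle w(0),Y_1\rangle&=\langle w(1),Y_2\rangle&&\text{for all }(Y_1,Y_2)\in\mathfrak u.\label{eq:w2}
\end{align}
Subtracting two instances of \eqref{eq:w1} shows that $[Y,w(t)]=0$ for all $Y\in E$. Then $\frac d{dt}\langle Y,w\rangle=\langle X_0,[Y,w]\rangle=0$. Since $w\perp E$ in $\mathcal H$, we get $w(t)\perp E$ for all $t$. Thus $N:=\{w(1)\mid w\in\mathcal N\}$ is orthogonal to $E$, commutes with $E$, and has dimension at least $k+1$.

We still need a point at which $E$ and $N$ are both horizontal. Let $\mathfrak b$ be the subalgebra generated by all values $w(t)$ with $w\in\mathcal N$. It commutes with $E$, and by \eqref{eq:w1} it is preserved by $\ad X_0$. Let $Z$ be the orthogonal projection of $X_0$ to $\mathfrak b$. For $Z_1,Z_2\in\mathfrak b$,
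\[
\langle[X_0-Z,Z_1],Z_2\rangle=\langle X_0-Z,[Z_1,Z_2]\rangle=0,
\]
so $\ad Z=\ad X_0$ on $\mathfrak b$. Put $g:=\exp Z$. Then $\Ad_g$ fixes $E$ pointwise, and $\Ad_gw(1)=w(0)$ for $w\in\mathcal N$. By \eqref{eq:horizontal} and \eqref{eq:w2}, both $E$ and $N$ are horizontal at $g$. Lemma~\ref{lem:flat} now provides subspaces as in \eqref{eq:kappa} at $\pi(g)$, so $k\leq\kappa(M)$.
\end{proof}

If $\kappa(M)=0$, it follows that $u$ is everywhere differentiable. Being semiconvex, it is then $C^1$, and $T=\exp(\nabla u)$ is continuous.

\subsection{Sharpness}

\begin{proof}[End of the proof of Theorem~\ref{thm:biquotient}]
Let $k=\kappa(M)\geq1$, and take $E,N\subset T_{x_0}M$ as in \eqref{eq:kappa}. Let $\Omega=\Omegabar$ be a small geodesic ball about $x_0$. Conditions \eqref{A0}--\eqref{A2} and mutual $c$-convexity hold if its radius is small. Lifting to $G$ and applying Lemma~\ref{lem:paths} shows that $\pbar\mapsto\frac12|\pbar|^2-c(x,\exp_{x_1}\pbar)$ is convex for all $x,x_1\in M$. Expanding to second order at $x=x_1$, we see that $A_{ij}(x_1,\pbar)V^iV^j$ is convex in $\pbar$. This gives \eqref{MTW}.

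Let $K$ be a small closed ball about $0$ in $E$, and take $\xbar_0=x_0$. Then $p$ and $\pbar$ are normal coordinates, and we identify points with their coordinates. By Lemma~\ref{lem:flat}, $b(p,\pbar)=p\cdot\pbar=0$ for $p\in N$ and $\pbar\in K$. Hence at least $k+1$ entries of the type are infinite, and
\[
\sigma(K)\leq k+\frac{n-2k-1}2<\frac n2.
\]
Section~\ref{sec:construction}, with $r=\infty$, supplies $\cyl$ and $\varphi$, and for each small $\theta$ a map $X$. We have $|X|\leq R_0\theta$, and $X(\pbar)\to x_0$ as $\pbar''\to0$.

To make the target all of $M$, put $v_0:=\theta\varphi-c(x_0,\cdot)$ on $\cyl$, and define
\[
v_1(\xbar):=\sup_{\pbar\in\cyl\setminus K}\big[v_0(\pbar)+c(X(\pbar),\pbar)-c(X(\pbar),\xbar)\big],\qquad\xbar\in M.
\]
By \eqref{eq:support} and continuity, $v_1=v_0$ on $\cyl$. Also $v_1=-c(x_0,\cdot)+O(\theta)$ uniformly on $M$. Choose $\delta>0$ so that $\cyl$ contains the ball of radius $2\delta$ about $x_0$, and let
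\[
v:=\max\{v_1,-\tfrac12\delta^2\},\qquad u(x):=\max_{\xbar\in M}\big[-c(x,\xbar)-v(\xbar)\big].
\]
For small $\theta$, the function $v$ equals $-\frac12\delta^2$ outside $\cyl$. Put $S(\xbar):=\xbar$ where $v=-\frac12\delta^2$, and $S(\xbar):=X(\xbar)$ at almost every other point. In both cases $\xbar$ minimizes $v+c(S(\xbar),\cdot)$, so $\xbar\in\partial_cu(S(\xbar))$.

Let $\nu$ be the normalized volume. The measure $\mu:=S_\#\nu$ is at most $\nu+X_\#(\nu|_{\cyl})$, so it has bounded density. As before, $T\circ S$ is the identity almost everywhere, and $u$ is a Brenier solution from $\mu$ to $\nu$. The function $v+c(x_0,\cdot)$ is nonnegative on $M$ and vanishes on $K_\delta:=\{\pbar\in K\mid|\pbar|<\delta\}$. Thus $K_\delta\subset\partial u(x_0)$, and $\affdim\partial u(x_0)\geq k$.

Finally, $S=X$ near each point of $K_\delta$. A continuous map agreeing with $T$ $\mu$-almost everywhere would therefore have to send $x_0$ to every point of $K_\delta$. So no such map exists.
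\end{proof}

\appendix
\appendixpage
\section{Examples}\label{sec:examples}

\begin{lem}
Let $1\leq k<n$, and let $2\leq m_{k+1}\leq\dots\leq m_n$ be even or infinite. Then $(1,\dots,1,m_{k+1},\dots,m_n)$ is the type of a $k$-dimensional ball, for some polynomial cost satisfying the hypotheses of Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
We use a cost from a family considered in \cite{MTW05,TW09}. Let $\chi(x)$ be the sum of $(x^j)^{m_j}$ over those $j>k$ with $m_j<\infty$, and set
\[
c(x,\xbar):=-x\cdot\xbar-\chi(x)|\xbar|^2.
\]
On small balls about $0$, conditions \eqref{A0}--\eqref{A2} and mutual $c$-convexity hold. Here $A_{ij}=D^2_{ij}\chi(x)|\xbar|^2$, where $\xbar+|\xbar|^2D\chi(x)=\pbar$. Differentiating this relation twice along a line $\pbar+t\eta$ gives
\[
\mathfrak S(V,\eta)=\frac{2\,D^2\chi(V,V)\,|d\xbar/dt|^2}{1+2\xbar\cdot D\chi}\geq0.
\]
Take $x_0=\xbar_0=0$, and let $K$ be a ball of small radius $\epsilon$ in $\R^k\times\{0\}$. Then $\Phi(p)=\epsilon|p'|+\epsilon^2\chi(p)$, and Lemma~\ref{lem:type}(b) gives the type.
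\end{proof}

\begin{lem}
For $c(x,\xbar)=|x-\xbar|^{-2}$, every $K$ has nullity at most one.
\end{lem}

\begin{proof}
Let $V\perp\eta$ be unit vectors, with components $s$ and $t$ in the direction of $x-\xbar$. By the computation in \cite[Appendix]{KK14}, $\mathfrak S(V,\eta)$ is a positive multiple of $1+2s^2-\frac23t^2-\frac{16}3s^2t^2$. This is positive when $s=0$. So the space defining the nullity meets the hyperplane $(x-\xbar)^\perp$ only at the origin.
\end{proof}

\begin{lem}
For round spheres with $a\leq b$ we have $\kappa(S^a\times S^b)=\min(a,b-1)$. The manifolds $S^3\times S^3$, $S^2\times S^3$ and $S^2\times S^2$ also have biquotient metrics with $\kappa=0$.
\end{lem}

\begin{proof}
On a product of spheres, a plane has zero curvature exactly when its projection to each factor has dimension at most one. Let $E,N$ satisfy \eqref{eq:kappa} with $k\geq1$. If both projections of $N$ had dimension at most one, then $N$ would be the sum of two lines and would contain $E$, which is impossible. So $N$ has a projection of dimension at least two, and $E$ is tangent to the other factor. The projection of $N$ to that other factor is both parallel and orthogonal to $E$, hence zero. Thus $E$ and $N$ are tangent to different factors. Conversely, any such pair spans only planes of zero curvature, and the formula follows.

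The second assertion is known; see \cite{DGM23}. Realize $S^3\times S^3$ as the quotient of $(S^3)^3$ by the diagonal subgroup acting on the right. Horizontal vectors are triples $Y=(Y_1,Y_2,Y_3)$ of vectors in $\R^3$ with sum zero. Let $Y\neq0$, and let $Z$ be a horizontal vector commuting with $Y$. If no $Y_i$ vanishes, then $Z_i=t_iY_i$ with $\sum t_iY_i=0$. If one $Y_i$ vanishes, all three $Z_i$ lie on a fixed line and sum to zero. In either case these $Z$ form a space of dimension at most two, which contains $Y$. By Lemma~\ref{lem:flat}, $\kappa=0$. Dividing further by circles acting on the left of one or two factors gives $S^2\times S^3$ and $S^2\times S^2$, and only shrinks the horizontal spaces.
\end{proof}

\end{document}
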